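\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Coker}{{\rm Coker}\,}
\newcommand{\Col}{{\rm Col}}
\newcommand{\Row}{{\rm Row}}
\newcommand{\gr}{{\rm gr}\,}
\def\ot{\otimes}

\begin{document}
\title{Semiprimary $H$-prime module algebras need not be $H$-simple}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skryabin \cite{Sk26} raised the question whether, for an arbitrary Hopf algebra $H$, every semiprimary $H$-prime module algebra is $H$-simple. We show that the answer is negative over every field. Our example is a hereditary algebra of triangular matrices, acted on by the free Hopf algebra on the $3\times 3$ matrix coalgebra.
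\end{abstract}

\section{Introduction}
Let $H$ be a Hopf algebra over a field $k$, and $A\neq 0$ a left $H$-module algebra. One calls $A$ $H$-prime if the product of two nonzero $H$-stable ideals is never zero, and $H$-simple if $0$ and $A$ are its only $H$-stable ideals. On the way to their Goldie Theorem for module algebras, Skryabin and Van Oystaeyen \cite[Lemma 4.2]{SVO} showed that a right artinian $H$-prime algebra is $H$-simple. This is useful because $H$-simplicity is the hypothesis of Skryabin's projectivity theorem for equivariant modules over semilocal algebras \cite[Theorem 7.6]{Sk07}.

Many ring theoretic constructions produce rings that are only known to be semiprimary: the Jacobson radical $J$ is nilpotent, and $A/J$ is semisimple. A prime semiprimary ring is still simple. In \cite[Section 2]{Sk26}, where $H$ is an arbitrary Hopf algebra, Skryabin leaves open whether every semiprimary $H$-prime algebra is $H$-simple. He settles a special case \cite[Corollary 2.7]{Sk26} for use in his Hopf algebraic version of the Abe--Kanno theorem.

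We will answer this question in the negative. Let $H$ be Takeuchi's free Hopf algebra \cite{Tak} on the $3\times 3$ matrix coalgebra. We construct a skew field $D$, a right $D$-vector space $M$, and an action of $H$ on
$$A=\begin{pmatrix}k&M\\0&D\end{pmatrix}$$
for which the second column is the only proper nonzero $H$-stable ideal (Theorem~\ref{main}). This ideal is idempotent, so $A$ is $H$-prime. The antipode of $H$ is injective but not surjective, and the construction depends on this (Remark~\ref{antipode}). The question restricted to bijective antipodes is not treated here.

The idea is the following. $H$ is obtained from its Hopf subalgebra $K=S(H)$ by inverting a single $3\times 3$ matrix $\theta$. We look for a $K$-module skew field $D$ such that $\theta$ is surjective, but not injective, on $D^3$. We then cover $D$ by a module $V$ for which $\theta$ is bijective. The covering map $\lambda$ defines a multiplication $vw=v\lambda(w)$ on $V$, and this multiplication is automatically $H$-linear. The kernel of $\lambda$ is a nilpotent ideal which cannot be $H$-stable, because the action of $K$ on $D$ does not extend to $H$.

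To find $D$, we need a bimodule of right dimension $2$ and left dimension $3$ whose iterated left duals all have dimension $3$ on both sides. Sequences of dimensions of this kind were introduced by Dowbor, Ringel and Simson \cite{DRS}. Bimodules with prescribed dimensions were constructed by Schofield \cite{Sch1}, \cite[Chapter 13]{Sch2} in his solution of Artin's problem, and the method of enlarging the skew fields alternately on the left and on the right is his. For a Hopf action we need in addition that everything is defined over one skew field, and that the successive dual bases are bases on both sides, so we give a complete construction.

In Section~\ref{balanced} we isolate a condition on matrices over a bimodule that survives both the enlargement of the skew fields and the passage to the dual. It is a form of King's semistability \cite{King}. The skew field $D$ is built in Section~\ref{field}, and the algebra $A$ in Section~\ref{example}. In Section~\ref{top} we observe that, whatever $H$ is, there is no example in which $A/J$ is finite dimensional.

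\section{Preliminaries}\label{prelim}
The field $k$ is arbitrary. All skew fields are $k$-algebras, $k$ acts centrally on all bimodules, and $\ot$ means $\ot_k$.

\subsubsection*{The free Hopf algebra on a matrix coalgebra}
Until the end of Section~\ref{example}, $H$ is the algebra generated by the entries of $3\times 3$ matrices $x^r=(x^r_{ij})$, $r\geq 0$, subject to the relations
\begin{equation}\label{rel}
\sum_l x^r_{il}x^{r+1}_{jl}=\delta_{ij},\qquad \sum_l x^{r+1}_{li}x^r_{lj}=\delta_{ij}.
\end{equation}
They say that the transpose of $x^{r+1}$ is the inverse of $x^r$. This is a Hopf algebra \cite{Tak}, with
$$\Delta(x^r_{ij})=\sum_l x^r_{il}\ot x^r_{lj},\qquad \varepsilon(x^r_{ij})=\delta_{ij},\qquad S(x^r_{ij})=x^{r+1}_{ji}.$$
Let $K$ be the Hopf subalgebra generated by the $x^r_{ij}$ with $r\geq 1$.

Bases of $H$ are known, see \cite{Nic,Chi}; we check the version that suits us. Put $\alpha_r=1$ for odd $r$ and $\alpha_r=2$ for even $r$. A word in the generators is called {\sl normal} if it has no subword of the form
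$$x^r_{i\alpha_r}x^{r+1}_{j\alpha_r}\qquad\hbox{or}\qquad x^{r+1}_{\alpha_r i}x^r_{\alpha_r j}.$$

\begin{lemma}\label{normal}
The normal words form a basis of $H$. Those without letters $x^0_{ij}$ form a basis of $K$, and the relations (\ref{rel}) with $r\geq 1$ are defining relations for $K$.
\end{lemma}

\begin{proof}
Order the letters $x^r_{ij}$ first by $r$, and then by how many of the equalities $i=\alpha_{r-1}$, $j=\alpha_r$ hold; break ties arbitrarily. Order words by length, and then lexicographically. The forbidden subwords are the leading words of (\ref{rel}).

Since $\alpha_r\neq\alpha_{r+1}$, two leading words can overlap only if they belong to the same $r$. Writing $u=x^r$, $v=(x^{r+1})^t$ and $\alpha=\alpha_r$, the overlaps are $u_{i\alpha}v_{\alpha\alpha}u_{\alpha j}$ and $v_{i\alpha}u_{\alpha\alpha}v_{\alpha j}$. In the free algebra we have
$$\sum_l(uv-1)_{il}\,u_{lj}=\sum_l u_{il}\,(vu-1)_{lj}.$$
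The two terms with $l=\alpha$ correspond to the two reductions of $u_{i\alpha}v_{\alpha\alpha}u_{\alpha j}$. All other terms have smaller leading words, because $u_{il}<u_{i\alpha}$ and $v_{il}<v_{i\alpha}$ for $l\neq\alpha$. So this ambiguity is resolvable relative to the order, and so is the other one, by exchanging $u$ and $v$. Now apply the Diamond Lemma \cite{Ber}, once with $r\geq 0$ and once with $r\geq 1$.
\end{proof}

Comparing presentations, we see that $S$ is an anti-isomorphism of $H$ onto $K$, and $K\neq H$. For a left $K$-module $N$, we define
$$\theta_N:\ N^3\to N^3,\qquad \theta_N(c)_j=\sum_i x^1_{ij}\cdot c_i.$$

\begin{lemma}\label{epi}
The action of $K$ on $N$ extends to $H$ if and only if $\theta_N$ is bijective. Every $K$-linear map between $H$-modules is $H$-linear.
\end{lemma}

\begin{proof}
$\theta_N$ is the action of the matrix $(x^1)^t$, and $H$ is obtained from $K$ by adjoining the entries of a two-sided inverse $x^0$ of this matrix. A map that commutes with $\theta$ also commutes with $\theta^{-1}$.
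\end{proof}

\subsubsection*{Matrices over tensor rings}
Let $E$ and $F$ be skew fields, $B$ an $(E,F)$-bimodule, and $\Phi$ a $p\times q$ matrix with entries in $B$. A {\sl null pair} $(R,C)$ for $\Phi$ consists of a left subspace $R$ of the space of rows $E^p$ and a right subspace $C$ of the space of columns $F^q$, such that $R\Phi C=0$.

Let $L$ be a skew field, $W$ an $L$-bimodule, and $T=L\oplus W\oplus (W\ot_LW)\oplus\cdots$ the tensor ring. We use two results of Cohn \cite[Sections 2.4, 2.6 and 7.5]{Cohn}. First, $T$ is a fir; in particular, submodules of free $T$-modules are free. Secondly, $T$ embeds in a skew field $L'$, its universal field of fractions, over which the rank of any matrix $\Psi$ with entries in $T$ equals its inner rank. The latter is the least $\rho$ such that $\Psi=\Psi_1\Psi_2$ over $T$, where $\Psi_1$ has $\rho$ columns. For free algebras, the next Lemma is well known, see \cite{FR}.

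\begin{lemma}\label{rank}
Let $\Psi$ be a $p\times q$ matrix with entries in $W$, of rank $\rho$ over $L'$. Then $\Psi$ has a null pair $(R,C)$ over $L$ with $\dim R+\dim C\geq p+q-\rho$.
\end{lemma}

\begin{proof}
The columns of $\Psi$ lie in a right submodule $Y\subset T^p$ with $\rho$ generators. The components of top degree of the elements of $Y$ span a graded submodule $\gr Y$ of $T^p$. It is free, so it has a homogeneous basis, by the graded Nakayama Lemma. Such a basis lifts to a basis of $Y$, and therefore has $\dim (Y\ot_TL)\leq\rho$ elements. Suppose that $\rho_0$ of them have degree $0$ and $\rho_1$ have degree $1$, and let $Y_0\subset L^p$ be the span of the former.

The columns of $\Psi$ are homogeneous of degree $1$, so they belong to $(\gr Y)_1$. The space $(\gr Y)_1/Y_0W$ has right dimension $\rho_1$, hence
$$C=\{c\in L^q~|~\Psi c\in Y_0W\}$$
has dimension at least $q-\rho_1$. Take for $R$ the annihilator of $Y_0$, which has dimension $p-\rho_0$.
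\end{proof}

\section{Balanced matrices}\label{balanced}
A $p\times q$ matrix over an $(E,F)$-bimodule, with $p,q\geq 1$, will be called {\sl balanced} if all its null pairs satisfy
$$\frac{\dim R}{p}+\frac{\dim C}{q}\leq 1.$$
A row is balanced precisely when its entries are right independent, and a column precisely when its entries are left independent.

\begin{proposition}\label{completion}
Let $E$ and $F$ be skew subfields of a skew field $L$, let $B$ be an $(E,F)$-bimodule, and $b_1,\ldots,b_m\in B$, with $m\geq 1$.\\
1) If the $b_j$ are right independent, then there are a skew field $L'\supset L$ and an $(E,L')$-bimodule $B'$, containing $B$ as an $(E,F)$-subbimodule, in which the $b_j$ form a right basis. Every balanced $p\times q$ matrix over $B$ with $q\leq mp$ is balanced over $B'$.\\
2) If the $b_j$ are left independent, then there are a skew field $L'\supset L$ and an $(L',F)$-bimodule $B'$, containing $B$ as an $(E,F)$-subbimodule, in which the $b_j$ form a left basis. Every balanced $p\times q$ matrix over $B$ with $p\leq mq$ is balanced over $B'$.
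\end{proposition}

\begin{proof}
By symmetry, it is enough to prove 1). Let $W$ be the direct sum of $m$ copies of $L\ot_EB\ot_FL$, and $L'$ the universal field of fractions of its tensor ring. For $b\in B$, let $g_s(b)\in W\subset L'$ be the element $1\ot b\ot 1$ of the $s$-th copy. Put $B'=(L')^m$, with $E$ and $L'$ acting by left and right multiplication. Then
$$g=(g_1,\ldots,g_m)^t:\ B\to B'$$
is an injective map of $(E,F)$-bimodules.

A $p\times q$ matrix $\Phi$ over $B$ gives an $mp\times q$ matrix $g(\Phi)$ over $W$. We claim that $\Phi$ has a null pair $(R,C)$ such that
\begin{equation}\label{nullity}
\dim_{L'}\Ker g(\Phi)\leq\dim C-m(p-\dim R).
\end{equation}
Let $(\tilde R,\tilde C)$ be the null pair for $g(\Phi)$ given by Lemma~\ref{rank}, so that
$$\dim_{L'}\Ker g(\Phi)\leq \dim\tilde R+\dim\tilde C-mp.$$
Choose a basis $(\mu_i)$ of $L$ as a right $E$-space, and a basis $(\nu_j)$ of $L$ as a left $F$-space. An element of $\tilde R$ is an $m$-tuple of rows $\sum_i\mu_ir_{si}$ with $r_{si}\in E^p$, and an element of $\tilde C$ is a column $\sum_jc_j\nu_j$ with $c_j\in F^q$. Since
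$$L\ot_EB\ot_FL=\bigoplus_{i,j}\mu_i\ot B\ot\nu_j,$$
we have $r_{si}\Phi c_j=0$ for all $s,i,j$. Let $R$ and $C$ be spanned by all the $r_{si}$ and all the $c_j$ that arise. Then $(R,C)$ is a null pair, $\dim\tilde R\leq m\dim R$ and $\dim\tilde C\leq\dim C$, which proves (\ref{nullity}).

For $\Phi=(b_1~\cdots~b_m)$, every null pair has $R=0$ or $C=0$, and in both cases the right hand side of (\ref{nullity}) is at most $0$. So the $g(b_j)$ form a right basis of $B'$.

Finally let $\Phi$ be balanced over $B$, with $q\leq mp$, and let $(R',C')$ be a null pair for $\Phi$ over $B'$. We may assume that $R'\neq 0$. Let $\Pi$ be a matrix over $E$ whose rows form a basis of $R'$. Then $C'\subset\Ker g(\Pi\Phi)$. Applying (\ref{nullity}) to $\Pi\Phi$, we find a null pair $(R,C)$ for $\Phi$ over $B$ such that
$$R\subset R',\qquad\dim C'\leq\dim C-m(\dim R'-\dim R).$$
It follows that
$$\frac{\dim R'}{p}+\frac{\dim C'}{q}\leq\frac{\dim R}{p}+\frac{\dim C}{q}+(\dim R'-\dim R)\Bigl(\frac1p-\frac mq\Bigr)\leq 1.$$
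\end{proof}

A {\sl marked bimodule} is a bimodule together with three elements $b_1,b_2,b_3$. An algebra map $\varphi:\ E\to M_3(F)$ determines two marked bimodules: the $(E,F)$-bimodule $\Col(\varphi)$ of columns, with right basis $b_1,b_2,b_3$, and the $(F,E)$-bimodule $\Row(\varphi)$ of rows, with left basis $b_1,b_2,b_3$. The actions of $d\in E$ are
\begin{equation}\label{actions}
d\,b_j=\sum_ib_i\,\varphi(d)_{ij}~~\hbox{in }\Col(\varphi),\qquad
b_i\,d=\sum_j\varphi(d)_{ij}\,b_j~~\hbox{in }\Row(\varphi).
\end{equation}
Conversely, if the marked elements of a bimodule form a right (left) basis, then it is $\Col(\varphi)$ (respectively $\Row(\varphi)$) for a unique $\varphi$.

A {\sl pencil} of size $p\times q$ is a triple $\Gamma=(\Gamma_1,\Gamma_2,\Gamma_3)$ of $p\times q$ matrices over $k$, with $p,q\geq 1$. We say that it is balanced over a marked bimodule if the matrix $\sum_j\Gamma_jb_j$ is balanced. A pencil $\Gamma'$ of size $p'\times p$ is a {\sl predecessor} of $\Gamma$, and $\Gamma$ is a {\sl successor} of $\Gamma'$, if the sequence
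\begin{equation}\label{exact}
0\to k^q\stackrel{\iota}{\longrightarrow}(k^p)^3\stackrel{\pi}{\longrightarrow}k^{p'}\to 0,\qquad
\iota(c)=(\Gamma_jc)_j,\quad\pi(y)=\sum_j\Gamma'_jy_j
\end{equation}
is exact. In that case $p'=3p-q$. This is the matrix form of the reflection functors of \cite{BGP,DR}.

\begin{lemma}\label{reflection}
Let $\Gamma'$ be a predecessor of $\Gamma$, and $\varphi:\ E\to M_3(F)$ an algebra map. Then $\Gamma$ is balanced over $\Col(\varphi)$ if and only if $\Gamma'$ is balanced over $\Row(\varphi)$.
\end{lemma}

\begin{proof}
Extend scalars in (\ref{exact}) to $F$, and view the middle term as $(F^3)^p$. Let $R\subset E^p$ be a left subspace of rows, of dimension $r$, and $R^\perp$ the right subspace of columns that it annihilates. Every right subspace of $E^p$ is of this form. Applying $\varphi$ entrywise, we have
$$Z:=\bigcap_{u\in R}\Ker\varphi(u)=\sum_{v\in R^\perp}\varphi(v)F^3\subset(F^3)^p,\qquad\dim_FZ=3(p-r).$$
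Indeed, this is clear for a coordinate subspace $R$, and the general case follows from the action of $GL_p(E)$.

The largest $C$ such that $(R,C)$ is a null pair for $\Gamma$ is $\iota^{-1}(Z)$; let $c$ be its dimension. The largest $R'$ such that $(R',R^\perp)$ is a null pair for $\Gamma'$ is the annihilator of $\pi(Z)$. Its dimension is
$$r'=p'-\bigl(3(p-r)-c\bigr)=3r+c-q.$$
The Lemma follows from the identity
$$\frac{r'}{p'}+\frac{p-r}{p}-1=\frac{q}{p'}\Bigl(\frac rp+\frac cq-1\Bigr).$$
\end{proof}

For the unit map $k\to M_3(k)$, both marked bimodules are $k^3$. If $\Gamma$ is balanced over $k^3$, then $\iota$ is injective, so $\Gamma$ has a predecessor as soon as $q<3p$. If $\Gamma'$ is balanced over $k^3$, then $\pi$ is surjective, so $\Gamma'$ has a successor as soon as $p'<3p$. By Lemma~\ref{reflection}, the new pencils are again balanced over $k^3$. We can therefore fix three sequences of pencils, all balanced over $k^3$:
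\begin{itemize}
\item $P_0=(b_1~b_2~b_3)^t$, and $P_{s+1}$ is a predecessor of $P_s$. The sizes are $3\times1$, $8\times 3$, $21\times 8,\ldots$
\item $Q_0=(b_1~b_2~b_3)$, and $Q_{s+1}$ is a successor of $Q_s$. The sizes are $1\times 3$, $3\times 8$, $8\times 21,\ldots$
\item $Z_0=(b_1~b_2)$, and $Z_{s+1}$ is a successor of $Z_s$. The sizes are $1\times 2$, $2\times 5$, $5\times 13,\ldots$
\end{itemize}
For $r\geq 0$, we call a marked bimodule {\sl $r$-good} if the following pencils are balanced over it: all the $P_s$, the $Q_s$ with $s<r$, and $Z_r$. Put $m_0=2$, and $m_r=3$ for $r\geq 1$.

\begin{proposition}\label{good}
1) For $r\geq 1$, $\Col(\varphi)$ is $r$-good if and only if $\Row(\varphi)$ is $(r-1)$-good.\\
2) In an $r$-good bimodule, $b_1,\ldots,b_{m_r}$ are right independent and $b_1,b_2,b_3$ are left independent. The two bimodules that Proposition~\ref{completion} associates to these families are again $r$-good.
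\end{proposition}

\begin{proof}
1) $Q_0$ is always balanced over $\Col(\varphi)$, and $P_0$ over $\Row(\varphi)$. The remaining conditions correspond to each other by Lemma~\ref{reflection}: $P_s$, $Q_{s+1}$, $Z_r$ over $\Col(\varphi)$ are matched with $P_{s+1}$, $Q_s$, $Z_{r-1}$ over $\Row(\varphi)$.\\
2) The independence statements say that $Z_0$ (if $r=0$) or $Q_0$ (if $r\geq1$) is balanced, and that $P_0$ is balanced. All our pencils have sizes $p\times q$ with $p\leq 3q$ and $q\leq 3p$. Those that occur for $r=0$, namely the $P_s$ and $Z_0$, also satisfy $q\leq 2p$. So they all stay balanced.
\end{proof}

\section{An action on a skew field}\label{field}

\begin{theorem}\label{skew}
There is a skew field $D$ which is a left $K$-module algebra, and for which the map
\begin{equation}\label{two}
D^2\to D^3,\qquad(c_1,c_2)\mapsto\theta_D(c_1,c_2,0)
\end{equation}
is bijective. In particular, $\theta_D$ is surjective and not injective.
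\end{theorem}

\begin{proof}
Choose a sequence of nonnegative integers $r(0),r(1),\ldots$ with $r(0)=1$ and $|r(t+1)-r(t)|=1$, in which every nonnegative integer occurs infinitely often. We will construct skew fields $k=L_{-1}=L_0\subset L_1\subset\cdots$ and, for every $t\geq 0$, an $r(t)$-good marked $(L_{t-1},L_t)$-bimodule $\Col_t$ with right basis $b_1,\ldots,b_{m_{r(t)}}$. If $r(t)\geq 1$, then $\Col_t=\Col(\varphi^{(t)})$ for an algebra map
$$\varphi^{(t)}:\ L_{t-1}\to M_3(L_t),$$
and we put $\Row_t=\Row(\varphi^{(t)})$. We start with $\Col_0=k^3$, and use Propositions~\ref{completion} and \ref{good}, with $L=L_t$, to pass from $t$ to $t+1$.

If $r(t+1)=r(t)+1$, embed $\Col_t$ in an $r(t)$-good $(L_{t+1},L_t)$-bimodule with left basis $b_1,b_2,b_3$. Write it as $\Row(\varphi^{(t+1)})$. Then $\Col_{t+1}=\Col(\varphi^{(t+1)})$ is $r(t+1)$-good, and
\begin{equation}\label{up}
\Col_t\subset\Row_{t+1}.
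\end{equation}
If $r(t+1)=r(t)-1$, then $\Row_t$ is $r(t+1)$-good. Embed it in an $r(t+1)$-good $(L_t,L_{t+1})$-bimodule $\Col_{t+1}$ with right basis $b_1,\ldots,b_{m_{r(t+1)}}$, so that
\begin{equation}\label{down}
\Row_t\subset\Col_{t+1}.
\end{equation}
Here and below, inclusions preserve the marked elements and are linear over the smaller skew fields.

We claim that $\Col_t\subset\Col_{t'}$ whenever $t\leq t'$ and $r(t)=r(t')$. If $r(t)\geq 1$, then by (\ref{actions}) this means that $\varphi^{(t')}$ extends $\varphi^{(t)}$, and it is equivalent to $\Row_t\subset\Row_{t'}$. We use induction on $t'-t$, and may assume that $t'$ is the first index after $t$ with $r(t')=r(t)$. Then $r(t+1)=r(t'-1)$. According to whether this number is $r(t)+1$ or $r(t)-1$, the induction hypothesis gives
$$\Col_t\subset\Row_{t+1}\subset\Row_{t'-1}\subset\Col_{t'}\quad\hbox{or}\quad
\Row_t\subset\Col_{t+1}\subset\Col_{t'-1}\subset\Row_{t'},$$
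which proves the claim.

Put $D=\bigcup_tL_t$. For each $r\geq 1$, the maps $\varphi^{(t)}$ with $r(t)=r$ combine to an algebra map $\varphi_r:\ D\to M_3(D)$. Let $d\in D$. The sequence $r(t)$ passes infinitely often from $r$ to $r+1$, and from $r+1$ to $r$. Computing with (\ref{up}) and (\ref{down}) at sufficiently late passages, we find
\begin{align*}
d\,b_j&=\sum_lb_l\,\varphi_r(d)_{lj}=\sum_{i,l}\varphi_{r+1}\bigl(\varphi_r(d)_{lj}\bigr)_{li}\,b_i&&\hbox{in }\Row_{t+1},\\
b_j\,d&=\sum_l\varphi_{r+1}(d)_{jl}\,b_l=\sum_{i,l}b_i\,\varphi_r\bigl(\varphi_{r+1}(d)_{jl}\bigr)_{il}&&\hbox{in }\Col_{t+1}.
\end{align*}
Comparing coefficients, we see that the operators $x^r_{ij}\cdot d=\varphi_r(d)_{ij}$ satisfy (\ref{rel}) for $r\geq 1$. By Lemma~\ref{normal}, they make $D$ into a $K$-module. It is a $K$-module algebra because the $\varphi_r$ are algebra maps.

Now take any $t$ with $r(t+1)=0$. Then $r(t)=r(t+2)=1$, and
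$$\Row_t\subset\Col_{t+1}\subset\Row_{t+2}.$$
For $c_1,c_2\in L_{t+1}$, we have in $\Row_{t+2}$ that
$$b_1c_1+b_2c_2=\sum_j\theta_D(c_1,c_2,0)_j\,b_j.$$
The elements $b_1,b_2$ form a right basis of $\Col_{t+1}$. Hence (\ref{two}) is injective on $L_{t+1}^2$, and its image contains $L_t^3$. Since $t$ can be taken arbitrarily large, (\ref{two}) is bijective.
\end{proof}

\section{A triangular $H$-prime algebra}\label{example}
We fix $D$ as in Theorem~\ref{skew}, and write $\varphi_1(d)=(x^1_{ij}\cdot d)$. An {\sl equivariant module} is a right $D$-vector space $V$ with a left $K$-action such that
$$h\cdot(vd)=(h_{(1)}\cdot v)(h_{(2)}\cdot d).$$
Equivariant modules, with the maps that are both $K$-linear and $D$-linear, form an abelian category. If $N$ is a $K$-module, then $N\ot D$ is equivariant for the diagonal action, and morphisms $N\ot D\to V$ correspond to $K$-linear maps $N\to V$.

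Viewing the elements of $V^3$ as rows, we have
$$\theta_V(cd)=\theta_V(c)\varphi_1(d)\qquad(c\in V^3,~d\in D).$$
Thus $\theta_V$ is $D$-linear if we let $D$ act on its target through $\varphi_1$. In this way $\Ker\theta_V$ and $\Coker\theta_V$ are right $D$-spaces, and the connecting map that the Snake Lemma attaches to a short exact sequence of equivariant modules is $D$-linear.

Let $\xi_1,\xi_2,\xi_3$ be the basis of the free left $K$-module $K^3$, and put
$$\eta_j=\sum_ix^1_{ij}\xi_i,\qquad X=K^3/(K\eta_1+K\eta_2+K\eta_3).$$
We write $\xi$ for the element $(\xi_i\ot 1)_i$ of $(X\ot D)^3$.

\begin{lemma}\label{kernels}
1) The elements $\eta_1,\eta_2,\eta_3$ are linearly independent over $K$.\\
2) $\theta_{K\ot D}$ is injective.\\
3) $\Ker\theta_{X\ot D}$ is the one dimensional space $\xi D$.
\end{lemma}

\begin{proof}
Since $\alpha_1=1$, the words $ux^1_{3j}$, $x^1_{i2}u$ and $x^1_{i3}u$ are normal for every normal word $u$ of $K$.

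1) The coefficient of $\xi_3$ in $u\eta_j$ is the normal word $ux^1_{3j}$, which determines $u$ and $j$. So the $u\eta_j$ are linearly independent over $k$, and 1) follows. We also obtain a basis of $X$: it consists of the $u\xi_i$ with $u$ normal, omitting those that end in $x^1_{3j}\xi_3$.

2), 3) Let $N$ be $K$ or $X$, and let $w$ run through the basis of $N$ that we have described. Take $c\in(N\ot D)^3$, write $c_i=\sum_ww\ot c_{i,w}$, and put
$$\gamma_l=\sum_{i,w}x^1_{il}w\ot c_{i,w}=\sum_ww\ot\gamma_{l,w}.$$
From the comultiplication of $x^1_{ij}$, we get
$$\theta_{N\ot D}(c)_j=\sum_ww\ot\theta_D(\gamma_{1,w},\gamma_{2,w},\gamma_{3,w})_j.$$
For $N=X$ and $c\in\xi D$, all $\gamma_l$ vanish, so $\xi D$ lies in the kernel.

Now let $c$ be any element of the kernel. If $N=X$, we subtract an element of $\xi D$ and assume that $c_{3,\xi_3}=0$. We have to show that $c=0$. For $l\in\{2,3\}$ and $(i,w)\neq(3,\xi_3)$, the $x^1_{il}w$ are pairwise distinct basis elements. Hence, for $w'=x^1_{i2}w$,
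$$\gamma_{2,w'}=c_{i,w},\qquad\gamma_{3,w'}=0.$$
So $\theta_D(\gamma_{1,w'},c_{i,w},0)=0$, and $c_{i,w}=0$ by the injectivity of (\ref{two}).
\end{proof}

\begin{proposition}\label{cover}
There are an equivariant module $V$ and a surjective morphism $\lambda:\ V\to D$ such that $\theta_V$ is bijective.
\end{proposition}

\begin{proof}
We construct equivariant modules $V_0\subset V_1\subset\cdots$ and compatible morphisms $\lambda_s:\ V_s\to D$, such that $\theta$ is injective on every $V_s^3$, and $V_s^3\subset\theta(V_{s+1}^3)$. Put $V_0=K\ot D$ and $\lambda_0(h\ot d)=\varepsilon(h)d$. Then $\lambda_0$ is surjective, and $\theta_{V_0}$ is injective by Lemma~\ref{kernels}.

Given $V_s$, choose elements $v^\beta\in V_s^3$ whose classes form a $D$-basis of $\Coker\theta_{V_s}$. By Lemma~\ref{kernels}, we have an exact sequence
$$0\to\Bigl(\bigoplus_jK\eta_j\Bigr)\ot D\to K^3\ot D\to X\ot D\to 0,$$
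in which $\bigoplus_jK\eta_j$ is free on the $\eta_j$. Take one copy of it for each $\beta$, and form the pushout of their direct sum along the morphism to $V_s$ that sends the generator $\eta_j$ of the $\beta$-th copy to $v^\beta_j$. This gives an exact sequence
$$0\to V_s\to V_{s+1}\to\bigoplus_\beta X\ot D\to 0,$$
together with elements $\xi^\beta\in V_{s+1}^3$ that lift the copies of $\xi$ and satisfy $\theta(\xi^\beta)=v^\beta$. By Lemma~\ref{kernels}, the connecting map
$$\bigoplus_\beta\Ker\theta_{X\ot D}\to\Coker\theta_{V_s}$$
sends a basis to a basis. Its injectivity implies that $\theta_{V_{s+1}}$ is injective, and its surjectivity implies that $V_s^3\subset\theta(V_{s+1}^3)$.

Since $\theta_D$ is surjective, there are $c^\beta\in D^3$ with $\theta_D(c^\beta)=\lambda_s(v^\beta)$. By the universal property of the pushout, $\lambda_s$ extends to a morphism $\lambda_{s+1}$ with $\lambda_{s+1}(\xi^\beta)=c^\beta$. Finally take $V=\bigcup_sV_s$.
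\end{proof}

\begin{theorem}\label{main}
Let $k$ be any field, and $H$ the free Hopf algebra on the $3\times 3$ matrix coalgebra. There are a skew field $D$, a nonzero right $D$-vector space $M$, and a left $H$-module algebra structure on
$$A=\begin{pmatrix}k&M\\0&D\end{pmatrix}$$
whose $H$-stable ideals are exactly
$$0,\qquad\begin{pmatrix}0&M\\0&D\end{pmatrix}\qquad\hbox{and}\qquad A.$$
The algebra $A$ is hereditary and semiprimary, with radical of square zero. It is $H$-prime, but not $H$-simple.
\end{theorem}

\begin{proof}
Take $V$ and $\lambda$ as in Proposition~\ref{cover}. By Lemma~\ref{epi}, $V$ is an $H$-module. After factoring out the sum of all $H$-stable $D$-subspaces of $\Ker\lambda$, we may assume that $M=\Ker\lambda$ contains no nonzero $H$-stable $D$-subspace. We still have $M\neq 0$: otherwise $V\cong D$ as $K$-modules, whereas $\theta_V$ is bijective and $\theta_D$ is not.

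Define a multiplication on $V$ by
$$vw=v\lambda(w).$$
It is associative, because $\lambda$ is $D$-linear. For $h\in K$,
$$h\cdot(vw)=(h_{(1)}\cdot v)\bigl(h_{(2)}\cdot\lambda(w)\bigr)=(h_{(1)}\cdot v)\lambda(h_{(2)}\cdot w)=(h_{(1)}\cdot v)(h_{(2)}\cdot w).$$
So the multiplication $V\ot V\to V$ is a $K$-linear map between $H$-modules, and it is $H$-linear by Lemma~\ref{epi}. Adjoining a unit on which $H$ acts through $\varepsilon$, we obtain an $H$-module algebra $A=k1\oplus V$, in which $V$ is a proper nonzero $H$-stable ideal.

Choose $e\in V$ with $\lambda(e)=1$, and put $f=1-e$. For $v\in V$ we have $ve=v$ and $ev=e\lambda(v)$. Thus $e$ is an idempotent, and
$$fAf=kf,\qquad fAe=M,\qquad eAf=0,\qquad eAe=eD\cong D.$$
Moreover $v(ed)=vd$ for $d\in D$. This identifies $A$ with the algebra of triangular matrices in the statement, and $V$ with its second column. The radical of $A$ is $M$, with $M^2=0$ and $A/M\cong k\times D$. Like every algebra of triangular $2\times 2$ matrices with skew fields on the diagonal, $A$ is hereditary.

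Let $I$ be a nonzero $H$-stable ideal. Then $I\cap V$ is an $H$-stable $D$-subspace of $V$. It is not zero: if $I\not\subset V$, then $I$ contains an element $1+v$ with $v\in V$, and hence contains $(1+v)m=m$ for all $m\in M$. By our assumption on $M$, there is a $w\in I\cap V$ with $\lambda(w)\neq 0$, and then
$$V=V\lambda(w)=Vw\subset I.$$
As $V$ has codimension one, $I=V$ or $I=A$. Since $V^2=V\neq 0$, the algebra $A$ is $H$-prime.
\end{proof}

\begin{remark}\label{antipode}
{\rm The right annihilator $kf\oplus M$ of the $H$-stable ideal $V$ is nonzero, and is not $H$-stable. This is impossible when the antipode is bijective: the identity
$$a(h\cdot b)=h_{(2)}\cdot\bigl((S^{-1}(h_{(1)})\cdot a)\,b\bigr)$$
then shows that right annihilators of stable ideals are stable. Notice also that the radical $M$ is stable under $K=S(H)$, so $A$ is not even $K$-semiprime.}
\end{remark}

\section{Algebras with finite dimensional semisimple quotient}\label{top}
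In this Section, $H$ is an arbitrary Hopf algebra. We show that the skew field in Theorem~\ref{main} cannot be taken finite dimensional over $k$.

We use the twisting functors of \cite{SVO}. Let $A$ be a left $H$-module algebra, $U$ a right $H$-comodule of finite dimension $n$, and $Y$ a right $A$-module. Then $U\ot Y$ and $\Hom(U,Y)$ are right $A$-modules, with
$$(u\ot y)a=u_{[0]}\ot y\,(S(u_{[1]})\cdot a),\qquad(\psi a)(u)=\psi(u_{[0]})(u_{[1]}\cdot a).$$
The usual adjunction restricts to an isomorphism
$$\Hom_A(U\ot Y',Y)\cong\Hom_A(Y',\Hom(U,Y)).$$
Furthermore $U\ot A\cong A^n$: the map $u\ot a\mapsto u_{[0]}\ot S(u_{[1]})\cdot a$ is an isomorphism from the untwisted module to the twisted one, with inverse $u\ot a\mapsto u_{[0]}\ot u_{[1]}\cdot a$.

\begin{proposition}
Let $A$ be a semiprimary $H$-prime algebra with Jacobson radical $J$. If $A/J$ is finite dimensional, then $A$ is finite dimensional and $H$-simple.
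\end{proposition}

\begin{proof}
Write $1=e+f$, where $e$ and $f$ are orthogonal idempotents such that $eA$ is finite dimensional and $fA$ has no nonzero finite dimensional direct summand.

We first show that $e\neq 0$. The sum $I$ of all finite dimensional right ideals is an ideal. It is nonzero, since it contains the right socle. It is $H$-stable, since
$$(h\cdot b)a=h_{(1)}\cdot\bigl(b\,(S(h_{(2)})\cdot a)\bigr).$$
An $H$-prime algebra has no nonzero nilpotent $H$-stable ideal, so $I\not\subset J$. Therefore some finite dimensional right ideal contains a nonzero idempotent, and $e\neq 0$ by the Krull--Schmidt Theorem.

For $U$ as above, $U\ot eA$ is a finite dimensional direct summand of $A^n$, of the same dimension as $(eA)^n$. By Krull--Schmidt again,
$$U\ot eA\cong(eA)^n\qquad\hbox{and}\qquad U\ot fA\cong(fA)^n.$$
Let $g\in\{e,f\}$ and $Y=A/AgA$. Then
$$\Hom_A(gA,\Hom(U,Y))\cong\Hom_A(U\ot gA,Y)=0,$$
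so $AgA$ annihilates $\Hom(U,Y)$. This means that the coefficients of $U$ map $AgA$ into itself. As $U$ is arbitrary, $AeA$ and $AfA$ are $H$-stable.

The modules $eA$ and $fA$ have no indecomposable summand in common, so $eAf\subset J$. Hence the $H$-stable ideal $(AeA)(AfA)$ is nilpotent, and therefore zero. It follows that $f=0$. Thus $A=eA$ is finite dimensional, and it is $H$-simple by \cite[Lemma 4.2]{SVO}.
\end{proof}

\end{document}
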